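\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\O{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\Qbar{\overline{\mathbb Q}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\divi}{div}

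\begin{document}

\title{Isomorphisms in families of surfaces over the algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many smooth projective families of surfaces over one variety defined over $\Q$, such that the fibers over each closed point are all isomorphic, while no two of the geometric generic fibers are. Hence the generic equivalence theorem for smooth projective families holds over $\Qbar$ in relative dimension one and in no higher dimension. It also fails over $\Qbar$ for Cremona equivalence of plane curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $X \to T$ and $Y \to T$ be smooth projective morphisms with connected fibers of dimension $n \ge 1$, where $T$ is a variety over an algebraically closed field $k$. We call such morphisms \emph{families}, and we consider the \emph{isomorphism locus}
\[
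\Iso(X,Y) := \{\, b \in T(k) \mid X_b \cong Y_b \,\}.
\]
The two families are \emph{generically equivalent} if they become isomorphic after a dominant, generically finite base change $T' \to T$.

The isomorphism locus is a countable union of constructible sets, and the families are generically equivalent exactly when one of these sets is dense. If $k$ is uncountable, it follows that two families with isomorphic fibers are generically equivalent. This argument says nothing over the algebraic numbers.

\begin{question}
\label{q:main}
Let $k = \Qbar$, and suppose that $\Iso(X,Y) = T(k)$. Are the two families generically equivalent?
\end{question}

For curves the answer is yes. We show that it is no for surfaces, even if the isomorphisms are required to be defined over the residue fields of the points of $T$.

\begin{thm}
\label{t:main}
There are a nonempty open set $T \subset \A^4_\Q$ and smooth projective families of surfaces $X^i \to T$, for $i = 0,1,2,\dots$, with the following properties.
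\begin{enumerate}
\item
For every closed point $b \in T$, the fibers $X^i_b$ are all isomorphic over the residue field of $b$.
\item
No two of the generic fibers become isomorphic over any extension of $\Q(T)$.
\end{enumerate}
\end{thm}

The fibers are K3 surfaces blown up at three points. Over $\C$, the isomorphism locus of any two of these families lies in a countable union of proper subvarieties of $T$, and yet it contains every point with algebraic coordinates. This settles Question~\ref{q:main} in each dimension.

\begin{cor}
\label{c:dim}
Question~\ref{q:main} has a positive answer for all families of relative dimension $n$ if and only if $n = 1$.
\end{cor}

The construction also applies to the birational geometry of the plane. Two reduced plane curves over an algebraically closed field are \emph{Cremona equivalent} if some birational transformation of $\P^2$ is a local isomorphism at the generic points of the first curve and carries it onto the second.

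\begin{thm}
\label{t:cremona}
There are two flat families of reduced plane curves of degree $24$, parameterized by a nonempty open subset of $\A^4_\Q$, whose fibers are Cremona equivalent at every $\Qbar$-point and whose geometric generic fibers are not Cremona equivalent.
\end{thm}

The proofs compare elementary matrices over two kinds of rings. Over a finitely generated ring of algebraic numbers with infinitely many units, they generate a normal subgroup of $\SL_2$, by theorems of Serre and Vaserstein. Over $\Z[s,t]$, a divisorial valuation shows that no finitely generated linear group contains all conjugates of an elementary matrix. We make the elementary matrices over $\Z[s^{\pm1},t^{\pm1}]$ act on a rational curve in a family of K3 surfaces. Since the automorphism group of the generic fiber is finitely generated, some conjugate of an elementary matrix is then induced by an automorphism of each closed fiber, but by no automorphism of the generic one. This is Theorem~\ref{t:key}, from which the results above follow.

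The problem goes back to the theorem of Fischer and Grauert \cite{FG65} on the local triviality of families of compact complex manifolds with isomorphic fibers. Kraft and Russell \cite{KR14} proved a generic equivalence theorem for affine morphisms over algebraically closed fields of infinite transcendence degree, leaving open the case of $\Qbar$. Question~\ref{q:main} is the projective form of that problem. Poczobut \cite{Poc21} treated smooth projective families with constant fiber, under the same hypothesis on the field, and birational versions are studied in \cite{BBB16}. For some invariants the algebraic points do suffice: in characteristic zero there is always a closed fiber with the generic Picard number \cite{And96,MP12}.

Several ideas in the construction come from earlier work. Lesieutre \cite{Les18} studied automorphisms through their action on a rational curve, starting from six lines in the plane, and used blow-ups to pass to stabilizers. Dinh and Oguiso \cite{DO19} did this on K3 surfaces, using translations of elliptic fibrations, and Oguiso \cite{Ogu20} exploited the difference between algebraic and transcendental parameters in positive characteristic. The matrices we use are those of Cohn \cite{Coh66}. Proposition~\ref{p:not-fg} is a variant of the theorems on infinite generation of $\SL_2$ in \cite{BM82,GMV94}.

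The families in Theorem~\ref{t:main} are birational to one another, so the theorem does not decide the analogue of Question~\ref{q:main} for birational types of varieties. Nor do we know whether, for surfaces, the base can be taken to be a curve.

\section{General properties}

All fields have characteristic zero. We begin with the standard description of the isomorphism locus.

\begin{prop}
\label{p:iso}
Let $X$ and $Y$ be families over a variety $T$ defined over an algebraically closed field $k$. Then $\Iso(X,Y)$ is the union of countably many constructible sets $T_j$, for which the following conditions are equivalent.
\begin{enumerate}
\item
Some $T_j$ is dense in $T$.
\item
The families are generically equivalent.
\item
The generic fibers are isomorphic over some extension of $k(T)$.
\end{enumerate}
\end{prop}

\begin{proof}
The scheme $\Isom_T(X,Y)$ is open in the relative Hilbert scheme of $X \times_T Y$, so it is a countable disjoint union of schemes $I_j$ of finite type over $T$. Let $T_j$ be the image of $I_j(k)$, which is constructible. Each of the three conditions says that some $I_j$ has nonempty generic fiber. For the second condition, use a closed point of that fiber and spread it out.
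\end{proof}

\begin{prop}
\label{p:curves}
Two families of curves with $\Iso(X,Y) = T(k)$ are generically equivalent.
\end{prop}

\begin{proof}
In genus at least two, $\Isom_T(X,Y)$ is of finite type over $T$, so some $T_j$ is dense. In genus one, the $j$-invariants of the two families are regular functions on $T$ which agree on $T(k)$, and hence are equal. In genus zero, both geometric generic fibers are $\P^1$.
\end{proof}

We will use the following facts about a projective K3 surface $S$; see \cite{Huy16}.
\begin{enumerate}
\item[(K1)]
Every birational self-map of $S$ is an automorphism.
\item[(K2)]
If the ground field is algebraically closed, a nonzero nef divisor on $S$ of self-intersection zero is linearly equivalent to a multiple of a fiber of a genus one fibration $S \to \P^1$.
\item[(K3)]
Over $\C$, the group $\Aut(S)$ acts faithfully on $H^2(S,\Q)$.
\item[(K4)]
Over $\C$, the group $\Aut(S)$ is finitely generated (Sterk \cite{Ste85}).
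\end{enumerate}

\begin{lem}
\label{l:blowup}
Let $Q$ and $Q'$ be finite sets of rational points of a K3 surface $S$. Then $\Bl_Q S \cong \Bl_{Q'} S$ if and only if some automorphism of $S$ maps $Q$ onto $Q'$.
\end{lem}

\begin{proof}
By (K1), an isomorphism of the blow-ups descends to an automorphism of $S$. This automorphism matches the sets of points over which the two blow-up maps fail to be isomorphisms. The converse is clear.
\end{proof}

Our automorphisms will be translations of elliptic fibrations.

\begin{lem}
\label{l:translation}
Let $S$ be a K3 surface over a field $k$. Let $D \subset S$ be a divisor of Kodaira type $\mathrm{I}_6$ or $\mathrm{IV}^*$ whose components are defined over $k$, and let $C$ be a component of multiplicity one. Let $E$ and $E'$ be smooth rational curves over $k$ with $E \cdot D = E' \cdot D = 1$, meeting $D$ at points $p$ and $p'$ of $C$.

Then there is a $k$-automorphism $\phi$ of $S$ with $\phi(C) = C$ and $\phi(p) = p'$, which has the following properties.
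\begin{enumerate}
\item
In type $\mathrm{I}_6$, it fixes the two points where $C$ meets the other components of $D$.
\item
In type $\mathrm{IV}^*$, it fixes the point where $C$ meets the other components of $D$, and acts as a translation on the complementary affine line.
\item
It commutes with every automorphism of $S$ that preserves $D$, $E$ and $E'$.
\end{enumerate}
\end{lem}

\begin{proof}
The divisor $D$ is nef, $D^2 = 0$, and $E \cdot D = 1$. By (K2), the linear system $|D|$ defines a genus one fibration having $D$ as a fiber and $E$, $E'$ as sections. Take $E$ as the zero section, and let $\phi$ be the translation by $E'$. It is defined over $k$, and it is an automorphism by (K1).

The smooth locus of the fibration is the N\'eron model of its generic fiber. The identity component of the smooth locus of $D$ is the complement in $C$ of the other components. This group is $\mathbb{G}_m$ in type $\mathrm{I}_6$ and $\mathbb{G}_a$ in type $\mathrm{IV}^*$; see \cite[Chapter~IV]{Sil94}. Its origin is $p$, and $\phi$ acts on it as the translation by $p'$. This gives all assertions but the last.

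An automorphism that preserves $D$ and $E$ preserves the fibration and its group law, although it may act nontrivially on the base. If it also preserves $E'$, then it commutes with $\phi$.
\end{proof}

\section{Elementary matrices}

For a commutative ring $A$, let $E_2(A) \subset \SL_2(A)$ be the subgroup generated by the matrices
\[
e_{12}(a) = \begin{pmatrix} 1 & a \\ 0 & 1 \end{pmatrix},
\qquad
e_{21}(a) = \begin{pmatrix} 1 & 0 \\ a & 1 \end{pmatrix},
\qquad a \in A.
\]
We need two classical theorems. Below, $\Gamma(\mathfrak q)$ is the kernel of $\SL_2(\O) \to \SL_2(\O/\mathfrak q)$.

\begin{thm}
\label{t:SV}
Let $\O$ be a ring of $S$-integers in a number field, and assume that $\O^\times$ is infinite.
\begin{enumerate}
\item
\textup{(Vaserstein \cite{Vas72}; see also \cite{Lie81}.)}
For every nonzero ideal $\mathfrak c \subset \O$, the matrices $e_{12}(a)$ and $e_{21}(a)$ with $a \in \mathfrak c$ generate a subgroup of finite index in $\SL_2(\O)$.
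\item
\textup{(Serre \cite{Ser70}.)}
The congruence kernel of $\SL_2(\O)$ is central. That is, for every normal subgroup $N \subset \SL_2(\O)$ of finite index, there is a nonzero ideal $\mathfrak q \subset \O$ such that the image of $\Gamma(\mathfrak q)$ in $\SL_2(\O)/N$ is central.
\end{enumerate}
\end{thm}

The rings that occur in our families need not be integrally closed, so we record the following consequence (compare \cite{Lie81}).

\begin{prop}
\label{p:normal}
Let $A$ be a finitely generated subring of a number field, and suppose that $A$ has a unit $\sigma$ with $\sigma^{12} \ne 1$. Then $E_2(A)$ is normal in $\SL_2(A)$.
\end{prop}

\begin{proof}
Let $\O$ be the ring generated by $A$ and the ring of integers of its fraction field. This is a ring of $S$-integers, and it is finite as an $A$-module. Hence $A$ contains a nonzero ideal $\mathfrak c$ of $\O$. The group $\O^\times$ is infinite. Otherwise, by Dirichlet's unit theorem, $\O$ would be $\Z$ or the ring of integers of an imaginary quadratic field, and every unit would have order dividing $12$.

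By Theorem~\ref{t:SV}(1), the group $E_2(A)$ contains a normal subgroup $N$ of finite index in $\SL_2(\O)$. Choose $\mathfrak q$ as in Theorem~\ref{t:SV}(2). After shrinking it, we may assume that $\mathfrak q \subset \mathfrak c$.

The ring $A/\mathfrak q$ is finite, so $\SL_2(A/\mathfrak q)$ is generated by elementary matrices. Thus every element of $\SL_2(A)$ has the form $ez$, with $e \in E_2(A)$ and $z \in \Gamma(\mathfrak q)$. For $h \in E_2(A)$ we have $zhz^{-1} \in hN \subset E_2(A)$. Therefore $ez$ normalizes $E_2(A)$.
\end{proof}

Now let $s$ and $t$ be independent variables. Given integers $m$ and $c$, put $\alpha = ms$ and $\beta = (t-c)s$, and define
\begin{equation}
\label{eq:g}
\gamma_{m,c} = \begin{pmatrix} 1 + \alpha\beta & \alpha^2 \\ -\beta^2 & 1 - \alpha\beta \end{pmatrix},
\qquad
g_{m,c} = \gamma_{m,c} \, e_{12}(1) \, \gamma_{m,c}^{-1}.
\end{equation}
Both matrices belong to $\SL_2(\Z[s,t])$, and
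\begin{equation}
\label{eq:g-explicit}
g_{m,c} = I + \begin{pmatrix} 1 + \alpha\beta \\ -\beta^2 \end{pmatrix}
\begin{pmatrix} \beta^2 & 1 + \alpha\beta \end{pmatrix}.
\end{equation}

\begin{prop}
\label{p:not-fg}
Let $K$ be a field containing $\Q(s,t)$, and let $G \subset \PGL_2(K)$ be a finitely generated subgroup. Then there are a prime $m$ and an integer $c$ such that the image of $g_{m,c}$ in $\PGL_2(K)$ does not belong to $G$.
\end{prop}

\begin{proof}
We may assume that $K$ is finitely generated over $\Q$.

\smallskip
\noindent\emph{Step 1: a divisorial valuation.}
Complete $s,t$ to a transcendence basis $s,t,t_1,\dots,t_r$ of $K$. Let $A_0$ be the integral closure of $\Z[s^{-1},t,t_1,\dots,t_r]$ in $K$, which is a finitely generated ring. Let $\mathfrak p \subset A_0$ be a prime lying over the ideal $(s^{-1})$. Then $R = (A_0)_{\mathfrak p}$ is a discrete valuation ring of $K$. Let $u$ be a uniformizer and $\kappa$ the residue field. The element $s^{-1}$ lies in the maximal ideal of $R$, and $\Z[t]$ embeds in $\kappa$.

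Set $\delta = \operatorname{diag}(1,u)$. By the theory of elementary divisors, each member of a finite generating set of $G$ is represented by a matrix $M\delta^jM'$ with $M,M' \in \GL_2(R)$. Choose $f \in A_0 \smallsetminus \mathfrak p$ such that the ring $A = A_0[1/f]$ contains $u$, all these matrices $M,M'$ belong to $\GL_2(A)$, and $\mathfrak p A = uA$. The last condition gives
\begin{equation}
\label{eq:cap}
A[1/u] \cap R = A.
\end{equation}
The ring $B = A/uA$ is a finitely generated subring of $\kappa$ containing $\Z[t]$. Let
\[
\Lambda = \langle \GL_2(A), \delta \rangle \subset \GL_2(A[1/u]).
\]
The image of $\Lambda$ in $\PGL_2(K)$ contains $G$.

\smallskip
\noindent\emph{Step 2: a constraint on the elements of $G$.}
Consider the tree whose vertices are the homothety classes of $R$-lattices in $K^2$ \cite[Chapter~II]{Ser80}, and let $o$ be the class of $R^2$. The edges at $o$ correspond to the lines in $\kappa^2$. We claim the following.
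\begin{quote}
If $g \in G$ and $go \ne o$, then the first edge of the geodesic from $o$ to $go$ corresponds to a line spanned by a vector $(b_1,b_2) \in B^2$ with $b_1B + b_2B = B$.
\end{quote}

Let $\epsilon$ be the edge joining $o$ and $\delta o$. It corresponds to the line spanned by $(1,0)$. The matrix
\[
\omega = \delta \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix} = \begin{pmatrix} 0 & 1 \\ u & 0 \end{pmatrix}
\]
exchanges the two ends of $\epsilon$. The group $\Lambda$ is generated by $\GL_2(A)$, which fixes $o$, and by $\omega$, which preserves $\epsilon$. It follows that the union of the edges $h\epsilon$, for $h \in \Lambda$, is connected. It is therefore a subtree, and it contains the geodesic from $o$ to $go$.

So the first edge of this geodesic is $h\epsilon$ for some $h \in \Lambda$. Replacing $h$ by $h\omega$ if necessary, we may assume that $ho = o$. Then $h = u^jh_0$ with $h_0 \in \GL_2(R)$. By \eqref{eq:cap}, applied to the entries of $h_0$ and of $h_0^{-1}$, we have $h_0 \in \GL_2(A)$. The edge $h\epsilon$ corresponds to the line spanned by the first column of the reduction of $h_0$, which lies in $\GL_2(B)$. This proves the claim.

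\smallskip
\noindent\emph{Step 3: the choice of $m$ and $c$.}
By generic freeness, there is a nonzero polynomial $F \in \Z[t]$ such that $B[1/F]$ is a free $\Z[t][1/F]$-module. Choose an integer $c$ with $F(c) \ne 0$, and a prime $m$ that does not divide $F(c)$. Let $\mathfrak n$ be the maximal ideal $(m,t-c)$ of $\Z[t]$. Then $B' = B \otimes_{\Z[t]} \Z[t]_{\mathfrak n}$ is a nonzero free $\Z[t]_{\mathfrak n}$-module.

Put $g = g_{m,c}$. By \eqref{eq:g-explicit}, the matrix $s^{-4}g$ has entries in $R$, and its reduction is
\[
(t-c)^2 \begin{pmatrix} m \\ c-t \end{pmatrix} \begin{pmatrix} t-c & m \end{pmatrix}.
\]
This has rank one. Hence $R^2/s^{-4}gR^2$ is a nonzero cyclic module, so $go \ne o$, and the vertex following $o$ on the geodesic to $go$ is the class of $s^{-4}gR^2 + uR^2$. The first edge thus corresponds to the line spanned by $(m,c-t)$.

Suppose that $g \in G$. By Step~2, there are $b_1,b_2 \in B$ which generate the unit ideal and satisfy
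\[
m\,b_2 = (c-t)\,b_1.
\]
As $B'$ is free, the sequence $m,\,t-c$ is regular on $B'$. The equation therefore forces $b_1 \in mB'$ and $b_2 \in (t-c)B'$. We get $\mathfrak n B' = B'$, which is impossible for a nonzero free module.
\end{proof}

\section{The two dimensional case}

Let $s,t,\lambda,\mu$ be coordinates on $\A^4_\Q$, and consider the six lines in $\P^2$ given by
\begin{align*}
L_0 &: y = 0, & L_1 &: z = 0, & L_2 &: x = 0,\\
L_3 &: x + y = z, & L_4 &: x + \lambda y = sz, & L_5 &: x + \mu y = tz.
\end{align*}
Let $T \subset \A^4_\Q$ be the open set where no three of the lines have a common point and $s^{12} \ne 1$. We identify $L_0$ with $\P^1$ by means of the coordinate $\xi = x/z$. The points $p_i = L_0 \cap L_i$ are then
\[
p_1 = \infty, \quad p_2 = 0, \quad p_3 = 1, \quad p_4 = s, \quad p_5 = t.
\]
In particular, $s$ and $t$ are invertible on $T$.

Let $Z \to \P^2 \times T$ be the blow-up of the fifteen disjoint sections $L_i \cap L_j$. The proper transforms of the six lines are disjoint, and on each fiber their sum $L$ is linearly equivalent to $-2K_Z$. Adjoining a square root of the product of the six linear equations gives a double cover $S \to Z$ branched along $L$. Thus $S \to T$ is a smooth projective family of K3 surfaces. Let $\iota$ be the covering involution.

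Denote by $C_i \subset S$ the reduced inverse image of the proper transform of $L_i$, and by $E_{ij} = E_{ji} \subset S$ the inverse image of the exceptional divisor over $L_i \cap L_j$. On each fiber these are smooth rational curves preserved by $\iota$. The curve $E_{ij}$ meets $C_i$ and $C_j$ transversally at one point each, and there are no other intersections among these curves. The fixed locus of $\iota$ is $C_0 \sqcup \dots \sqcup C_5$.

We identify $C_0$ with $L_0 \times T = \P^1 \times T$, so that $E_{0i}$ meets $C_0$ at $p_i$. The group $\SL_2(\Z[s,t])$ acts on $C_0$ over $T$ by fractional linear transformations of $\xi$.

\begin{lem}
\label{l:lower}
Let $b \in T$ be a point with residue field $\kappa(b)$. Let $\sigma,\tau \in \kappa(b)$ be the values of $s,t$, and put $A_b = \Z[\sigma^{\pm1},\tau^{\pm1}]$. Then the action on $C_0$ of any element of $E_2(A_b)$ is the restriction of a $\kappa(b)$-automorphism of $S_b$ that commutes with $\iota$.
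\end{lem}

\begin{proof}
Let $G_b \subset \PGL_2(\kappa(b))$ be the group of restrictions to $C_0$ of the $\kappa(b)$-automorphisms of $S_b$ that preserve $C_0$ and commute with $\iota$.

The divisor
\[
C_0 + E_{01} + C_1 + E_{12} + C_2 + E_{02}
\]
has type $\mathrm{I}_6$, and has intersection number one with each of $E_{03}$, $E_{04}$ and $E_{05}$. By Lemma~\ref{l:translation}, the group $G_b$ contains the transformations that fix $\infty$ and $0$ and send $1$ to $\sigma$ or to $\tau$. These are $\xi \mapsto \sigma\xi$ and $\xi \mapsto \tau\xi$.

The divisors
\begin{align*}
& 3C_1 + 2(E_{01} + E_{14} + E_{15}) + C_0 + C_4 + C_5,\\
& 3C_2 + 2(E_{02} + E_{24} + E_{25}) + C_0 + C_4 + C_5
\end{align*}
have type $\mathrm{IV}^*$. The first has intersection number one with $E_{02}$ and $E_{03}$, and the second with $E_{01}$ and $E_{03}$. By Lemma~\ref{l:translation} again, $G_b$ contains the translation of $\P^1 \smallsetminus \{\infty\}$ sending $0$ to $1$, and the translation of $\P^1 \smallsetminus \{0\}$ sending $\infty$ to $1$. These are $\xi \mapsto \xi + 1$ and $\xi \mapsto \xi/(\xi+1)$, that is, the images of $e_{12}(1)$ and $e_{21}(1)$.

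Conjugating by the scalings, we find that $G_b$ contains the images of $e_{12}(\sigma^i\tau^j)$ and $e_{21}(\sigma^i\tau^j)$ for all $i,j \in \Z$. The elements $\sigma^i\tau^j$ generate $A_b$ as an additive group, and the lemma follows.
\end{proof}

Fix an embedding $\Q(T) \subset \C$. We use the subscript $\C$ for the base change to $\C$ of a generic fiber.

\begin{lem}
\label{l:upper}
Every automorphism of $S_\C$ permutes the curves $C_0,\dots,C_5$. The image $G \subset \PGL_2(\C)$ of the stabilizer of $C_0$ in $\Aut(S_\C)$ is finitely generated.
\end{lem}

\begin{proof}
A general configuration of six lines is projectively equivalent to a member of our family. Hence $S_\C$ is the K3 surface of a very general such configuration, and its Picard number is $16$ \cite{MSY92}. The $\iota$-invariant part of $H^2(S_\C,\Q)$ is the pullback of $H^2(Z_\C,\Q)$, which has dimension $16$ and is spanned by divisor classes. It therefore equals $\NS(S_\C)_\Q$.

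So $\iota$ acts as $1$ on $\NS(S_\C)_\Q$ and as $-1$ on its orthogonal complement. Every automorphism preserves these two spaces, and thus commutes with $\iota$ by (K3). In particular, it permutes the components $C_i$ of the fixed locus of $\iota$. The stabilizer of $C_0$ then has finite index in $\Aut(S_\C)$, and is finitely generated by (K4).
\end{proof}

Let $Q \subset C_0$ be the union of the three constant sections $\xi = 2,3,4$. For every $g \in \SL_2(\Z[s,t])$, the set $gQ \subset C_0$ is again a union of three disjoint sections over $T$.

\begin{thm}
\label{t:key}
There is a sequence $g_0,g_1,g_2,\dots$ in $\SL_2(\Z[s,t])$, where $g_0 = I$ and the other terms have the form $g_{m,c}$ with $m$ prime, with the following properties.
\begin{enumerate}
\item
For every closed point $b \in T$ and every $i$, there is a $\kappa(b)$-automorphism of $S_b$ that commutes with $\iota$ and maps $Q_b$ onto $(g_iQ)_b$.
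\item
If $i \ne j$, then no automorphism of $S_\C$ maps $(g_iQ)_\C$ onto $(g_jQ)_\C$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $G$ be the group of Lemma~\ref{l:upper}, and let $\Sigma \subset \PGL_2(\C)$ be the stabilizer of the set $\{2,3,4\}$, which has order six. Suppose that $g_0,\dots,g_{j-1}$ have been chosen. The group
\[
G_j = \langle G, \Sigma, g_0, \dots, g_{j-1} \rangle \subset \PGL_2(\C)
\]
is finitely generated. By Proposition~\ref{p:not-fg}, we can choose a matrix $g_j = g_{m,c}$ whose image is not in $G_j$.

Let $b \in T$ be a closed point. The ring $A_b$ of Lemma~\ref{l:lower} is a finitely generated subring of the number field $\kappa(b)$, and its unit $\sigma$ satisfies $\sigma^{12} \ne 1$. By Proposition~\ref{p:normal}, the group $E_2(A_b)$ is normal in $\SL_2(A_b)$. For $i \ge 1$, the value of $g_i$ at $b$ is conjugate to $e_{12}(1)$ in $\SL_2(A_b)$ by \eqref{eq:g}, and so it belongs to $E_2(A_b)$. Lemma~\ref{l:lower} now gives (1).

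Suppose that $i < j$, and that an automorphism $\phi$ of $S_\C$ maps $(g_iQ)_\C$ onto $(g_jQ)_\C$. It permutes the disjoint curves $C_0,\dots,C_5$ and sends a point of $C_0$ to a point of $C_0$, so it preserves $C_0$. Let $h \in G$ be its restriction. Then $g_j^{-1}hg_i \in \Sigma$, and therefore $g_j \in G_j$. This contradicts the choice of $g_j$ and proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $X^i$ be the blow-up of $S$ along $g_iQ$. It is smooth and projective over $T$. The first assertion follows from Theorem~\ref{t:key}(1) and Lemma~\ref{l:blowup}.

By Theorem~\ref{t:key}(2) and the same lemma, $X^i_\C$ and $X^j_\C$ are not isomorphic for $i \ne j$. The scheme of isomorphisms between the two generic fibers is locally of finite type over $\Q(T)$ and has no $\C$-point, so it is empty. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dim}]
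The case $n = 1$ is Proposition~\ref{p:curves}. For $n \ge 2$, put $r = n-2$ and consider the families $X^0 \times \P^r$ and $X^1 \times \P^r$ over $T_{\Qbar}$. Their fibers are isomorphic at every $\Qbar$-point.

If they were generically equivalent, there would be an isomorphism $X^0_\C \times \P^r \to X^1_\C \times \P^r$. Since $X^1_\C$ is not uniruled, the induced morphism to $X^1_\C$ would contract a general fiber $\{x\} \times \P^r$, and hence all of them. The same holds for the inverse, so the isomorphism would descend to an isomorphism $X^0_\C \to X^1_\C$. This contradicts Theorem~\ref{t:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cremona}]
Write $g_1 = g_{m,c}$ and $Q' = g_1Q$. By \eqref{eq:g-explicit}, the three sections of $Q'$ tend to $m/(c-t)$ as $s \to \infty$, so none of them coincides with a section $p_i$. After shrinking $T$, we may assume that $Q$ and $Q'$ are disjoint from $p_1,\dots,p_5$.

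Shrinking $T$ further, we choose affine coordinates $(v,w)$ on $\P^2$ in which $L_0$ is the line $w = 0$, the other five lines have equations $w = \ell_i(v)$, and $Q$ and $Q'$ avoid the line at infinity. Let $P(v)$ be the monic cubic that vanishes on $Q$, and let $D \subset \P^2 \times T$ be the family of curves with affine equation
\[
P(v) \cdot w \cdot \prod_{i=1}^5 \big(P(v)\,w - \ell_i(v)\big) = 0.
\]
Its fibers are reduced curves of degree $24$ with nine components. The birational map $(v,w) \mapsto (v,P(v)w)$ identifies the valuations of these components with the set $\cV$ consisting of the valuations of $L_0,\dots,L_5$ and of the exceptional curves over the three points of $Q$. Define $D'$ and $\cV'$ in the same way, starting from $Q'$. Two geometric fibers of $D$ and $D'$ over the same point are Cremona equivalent if and only if a birational self-map of the corresponding fiber of $Z$ carries $\cV$ onto $\cV'$.

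At a closed point $b$, the automorphism given by Theorem~\ref{t:key}(1) descends to an automorphism of $Z_b$ that preserves $L$ and maps $Q_b$ onto $Q'_b$. Thus $D_b$ and $D'_b$ are Cremona equivalent.

We now work with the generic fiber, over $\C$. Let $W$ be a smooth projective model of $Z_\C$ on which the members of $\cV$ are disjoint smooth curves, and let $\Delta$ be their sum. We regard
\[
H(\cV) = H^0(W, 2K_W + \Delta)
\]
as a space of rational bicanonical forms. Blowing up a point replaces $2K_W + \Delta$ by its pullback plus an effective exceptional divisor, because $\Delta$ has multiplicity at most one there. Hence $H(\cV)$ does not depend on $W$.

Let $\Theta$ be a rational bicanonical form on $Z_\C$ with divisor $-L$. Construct $W$ by blowing up the three points of $Q$, with exceptional curves $F_1,F_2,F_3$, and then the three points where these meet the proper transform of $L_0$, with exceptional curves $N_1,N_2,N_3$. On $W$ we have
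\[
\divi(\Theta) = -L + \sum_j (F_j + 2N_j),
\qquad
\divi(\Theta) + \Delta = 2\sum_j (F_j + N_j),
\]
where proper transforms are denoted by the same letters. The second divisor is effective and exceptional over $Z_\C$, so $H(\cV) = \C\,\Theta$. In the same way, $H(\cV') = \C\,\Theta$.

Suppose that a birational self-map $\psi$ of $Z_\C$ carries $\cV$ onto $\cV'$. Then it preserves $\Theta$ up to a scalar. The members of $\cV$, or of $\cV'$, along which $\Theta$ has a pole are the six lines. So $\psi$ permutes these, and it carries the three valuations centered on $Q$ to the three centered on $Q'$.

Write $\Theta = f\,(dv \wedge dw)^{\otimes 2}$. The function field of $S_\C$ is obtained from that of $Z_\C$ by adjoining $\sqrt f$, and $\psi$ preserves the class of $f$ modulo squares. Therefore $\psi$ lifts to a birational self-map of $S_\C$ commuting with $\iota$. By (K1) the lift is an automorphism, and hence so is $\psi$. Taking centers of valuations, we find that $\psi$ maps $Q_\C$ onto $Q'_\C$. Since these points lie on the branch curve, the lift does the same on $S_\C$. This contradicts Theorem~\ref{t:key}(2).
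\end{proof}

\begin{rmk}
In Theorem~\ref{t:main}, the isomorphisms between closed fibers must have unbounded degree. Indeed, fix polarizations on $X^0$ and $X^1$. By the proof of Proposition~\ref{p:iso}, the points $b$ at which some isomorphism $X^0_b \to X^1_b$ has a graph with a given Hilbert polynomial form a constructible set that is not dense. These countably many sets cover $T(\Qbar)$.
\end{rmk}

\end{document}
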